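# Eigenstate zeros around an analytic hyperbolic point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Bargmann function, hence the Husimi density and its zeros, for eigenstates of a general analytic 1-dimensional Hamiltonian near a nondegenerate saddle. On a disc independent of $\hbar$, this function is exactly a zero-free factor times an eigenfunction of $H=qp$ composed with a conformal map, which we compute up to $O(\hbar^2)$. For the Harper model at energies $O(\hbar)$, we continue the description over the whole torus and locate every zero. This explains an agreement observed numerically by Nonnenmacher and Voros, and gives the remaining discrepancy in closed form.

## 1. Introduction

The zeros of the Husimi density essentially determine a 1-d quantum state [1]. They are nevertheless hard to reach semiclassically, because most of them lie where the density is exponentially small. An approximation valid up to $O(\hbar^\infty)$ says nothing about them there.

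Nonnenmacher and Voros [2] solved this problem for the dilator $H=qp$, whose Bargmann eigenfunctions are parabolic cylinder functions. Their paper raises two further questions.

– They expected the dilator to describe the eigenstates of any 1-d Hamiltonian near a saddle. In what sense, and how far from the saddle, does this hold for the zeros?

– For one eigenstate of the Harper model, they found that the zeros follow those of the dilator almost up to the extrema of the Hamiltonian. Why does a local model work so far out, and how accurately?

Microlocal normal forms at a saddle are known for smooth operators [3], for Toeplitz operators [4], and, with exponentially small errors, for analytic operators [5]. They conjugate the Hamiltonian to the dilator by a Fourier integral operator, which does not act pointwise and does not transport zeros. Curves of zeros have been derived by formal semiclassical arguments [6, 7] and computed for the Lipkin–Meshkov–Glick model [8]. Rigorous uniform expansions exist for the zeros of parabolic cylinder functions of real order [9]. We know of no earlier theorem locating the zeros near a general saddle, or those of the Harper eigenstates.

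We answer both questions. Theorem 1 shows that, near any analytic saddle, the constellation of zeros is *exactly* a conformal image of a dilator constellation. Theorems 2 and 3 describe the Harper eigenstates near the separatrix energy on the whole torus.

Several tools are adapted from earlier work. The reduction to a second-order equation is a quantitative form of Weierstrass preparation for microdifferential operators [10, 11]. The transformation of such an equation to Weber's form is classical [12, 13]. Truncation at order $1/\hbar$ is the usual device of analytic microlocal analysis [14], and analytic WKB solutions of Harper's equation go back to [15]. We prove the versions that we need.

## 2. Coherent-state representations

### 2.1 Bargmann and Husimi functions

We use the coordinates $z=(q-ip)/\sqrt2$ and $\eta=(q+ip)/\sqrt2$ on the complexified phase space. The real phase space is $\{\eta=\bar z\}$. The Bargmann function [16] of a tempered distribution $\psi$ is the entire function

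$$u(z)=(\pi\hbar)^{-1/4}\int e^{(-(z^2+x^2)/2+\sqrt2\,zx)/\hbar}\,\psi(x)\,dx. \tag{1}$$

In this representation $z$ acts by multiplication and $\eta$ as $\hat\eta=\hbar\,d/dz$. We write

$$|u|_*=|u(z)|\,e^{-|z|^2/2\hbar},$$

so that the Husimi density is $|u|_*^2$. Phase-space translations and rotations act on $u$ by a change of variable and a zero-free factor, and they carry $|u|_*$ along.

### 2.2 Operators

The Weyl quantization of $H(z,\eta)$ acts through its normal symbol $H_{\rm n}=\sum_k h_k(z)\eta^k$:

$$\begin{aligned}\hat Hu(z)&=\int H_{\rm n}(z,\bar v)\,e^{(z-v)\bar v/\hbar}\,u(v)\,\frac{d^2v}{\pi\hbar},\\ H_{\rm n}(z,\eta)&=\frac{2}{\pi\hbar}\int H(v,\bar v)\,e^{-2(z-v)(\eta-\bar v)/\hbar}\,d^2v .\end{aligned}\tag{2}$$

The $k$-th term of the first integral is $h_k\hat\eta^ku$. Throughout, $\hbar$ is small, and the positive constants $C,c$ in estimates are independent of $\hbar$ and may change from line to line.

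## 3. Description of the framework

### 3.1 The dilator and analytic saddles

The dilator eigenfunctions solve Weber's equation. Up to a factor, they are [2]

$$\hbar^2\psi''=(z^2+2iE)\psi,\qquad \psi^E_\lambda(z)=D_\nu\big(-\sqrt{2/\hbar}\,z\big)+\lambda D_\nu\big(\sqrt{2/\hbar}\,z\big), \tag{3}$$

with $\nu=-\frac12-iE/\hbar$ and $\lambda\in\mathbb C\cup\{\infty\}$. This family still gives all the solutions for complex $E$ with $|\mathrm{Im}\,E|<\hbar/2$.

Let $H$ be real on the real phase space, and holomorphic with polynomial growth in a tube $|\eta-\bar z|\le\tau$. Examples are polynomials, analytic functions on the torus, and $p^2+V(q)$ with $V$ holomorphic and polynomially bounded in a strip. Suppose that $H$ has a nondegenerate saddle. After a translation, a rotation and a shift of the energy,

$$H=\frac{\Lambda}{\sin\theta}\Big[qp+\frac{\cos\theta}{2}(q^2+p^2)\Big]+O(|(q,p)|^3). \tag{4}$$

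Here $\Lambda>0$ is the Lyapunov exponent and $\theta\in(0,\pi)$ is an angle between the separatrices. The diagonals $q=\pm p$ bisect the separatrices.

The coefficient of $\eta^2$ in (4) is nonzero. Hence, for small $z$ and $E$, the equation $H=E$ has two small roots $\eta_\pm$, and

$$b_0(z,\eta)\,(H-E)=(\eta-\eta_+)(\eta-\eta_-)=:\ell_0 \tag{5}$$

with $b_0$ holomorphic and zero-free. Put $b_\pm=b_0(z,\eta_\pm)$, so that $b_+/b_-=-\partial_\eta H(z,\eta_-)/\partial_\eta H(z,\eta_+)$, and define

$$m_0=\frac{\eta_++\eta_-}{2},\qquad V_0=\frac{(\eta_+-\eta_-)^2}{4},\qquad \sigma=\frac{\log(b_+/b_-)}{2(\eta_+-\eta_-)} . \tag{6}$$

These functions are symmetric in $\eta_\pm$, hence holomorphic in $(z,E)$. Section 4.3 shows that the equation

$$\zeta_0'^{\,2}\,(\zeta_0^2+2i\mathcal E_0)=V_0 \tag{7}$$

has a solution, holomorphic in $(z,E)$, with

$$\zeta_0=\sqrt{\sin\theta}\;z+O(|z|^2+|E|),\qquad \mathcal E_0=E/\Lambda+O(E^2).$$

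The constant $\mathcal E_0$ is real for real $E$.

### 3.2 The Harper model

The Hamiltonian $-\cos2\pi P-\cos2\pi Q$ is quantized on the unit torus, in dimension $N$, with periodic boundary conditions. The similarity

$$q=\pi(Q-P+\tfrac12),\qquad p=\pi(Q+P-\tfrac12)$$

preserves coherent states. It turns one half of this Hamiltonian into

$$H=\sin q\,\sin p,\qquad\text{with }\hbar=\pi/N. \tag{8}$$

The separatrix is the grid formed by the lines $q\in\pi\mathbb Z$ and $p\in\pi\mathbb Z$. The saddles are the corners of its squares and the extrema are their centres.

We call an eigenstate *symmetric* if it is real in the $Q$ basis and is an eigenvector of the discrete Fourier transform. There is always a basis of such states. Lifted to the plane, a symmetric state is an eigenfunction of the lattice translations, of the quarter turns about the extrema, and of the half turns about the saddles. Its Husimi density is invariant under reflection in every diagonal of the grid.

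A quarter turn about a saddle preserves these properties and changes $E$ into $-E$. It therefore suffices to study the square $S=[0,\pi]^2$.

### 3.3 Main analytical results

**Theorem 1.** *Let $H$ be as in Section 3.1, and fix $M$. There are $r_0,E_0,c_0,c>0$ with the following property. Let $\hbar$ be small, let $E$ be real with $|E|\le E_0$, and let $\hat Hu=Eu$. Assume that*

$$|u|_*\le(1+|z|)^M\ \text{ on }\mathbb C,\qquad \max_{|z|\le r_0}|u|_*\ge e^{-c_0/\hbar}.$$

*Then, for $|z|\le r_0$, one has the exact identity*

$$u(z)=\mathrm{const}\cdot G(z)\,\exp\Big(\frac1\hbar\int_0^z m_0\Big)\;\psi^{\mathcal E}_\lambda\big(\zeta(z)\big) \tag{9}$$

*for some $\lambda$, where $G$ is holomorphic and zero-free and $\zeta$ is univalent. Uniformly in $z$, $E$ and $u$,*

$$\zeta=\zeta_0+\hbar\,\sigma\zeta_0'+O(\hbar^2),\qquad \mathcal E=\mathcal E_0+O(\hbar^2),\qquad G=\frac{(b_+b_-)^{1/4}}{\zeta_0'^{\,1/2}}+O(\hbar). \tag{10}$$

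*The number $\mathcal E$ does not depend on $u$. The map $\zeta$ depends on $u$ only through a term $O(e^{-c/\hbar})$. If $H$ is even and $u$ is even or odd, then $\lambda=+1$ or $-1$ respectively.*

The lower bound on $u$ only excludes states that are exponentially negligible at the saddle. Most zeros in the disc are a distance of order $\hbar$ apart, so the term $\hbar\sigma\zeta_0'$ is needed to locate them individually.

For the Harper model, fix $\varepsilon_0$. Let $u$ be a symmetric eigenstate of (8) with $E=\hbar\varepsilon$ and $|\varepsilon|\le\varepsilon_0$. Let $\mathcal R$ be the quarter turn about the centre $z_c$ of $S$, with its phase chosen so that $\mathcal Ru=u$. With $w=\sqrt2\,z=q-ip$, put

$$a_\varepsilon(w)=(\sin w)^{-1/2}\Big(\tan\frac w2\Big)^{i\varepsilon},\qquad u_0=e^{z^2/2\hbar}a_\varepsilon(w),\qquad u_j=\mathcal R^ju_0 . \tag{11}$$

Call $\{p=0\}$ side $0$ of $S$, and number its successive images $1,2,3$. Let $d_j$ be the distance from $(q,p)$ to side $j$, and let $d=\min_j d_j$. Away from the corners, $|u_j|_*\asymp e^{-d_j^2/2\hbar}$.

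**Theorem 2.** *Remove arbitrary fixed discs around the corners of $S$. On the rest of $S$, with a suitable normalization of $u$,*

$$|u-u_0-u_1-u_2-u_3|_*\le C\hbar\,e^{-d^2/2\hbar}. \tag{12}$$

**Theorem 3.** *For $N$ large, the zeros of $u$ have the following properties.*

*(i) They all lie exactly on the diagonals of the grid. They are simple, except possibly at the extrema.*

*(ii) Let $x_1<x_2<\cdots$ be the zeros on the half-diagonal $(q,p)=(x,\pm x)$, $0<x<\pi/2$. Let $\rho_1<\rho_2<\cdots$ be the moduli of the nonzero zeros, on the same ray, of the dilator eigenfunction with the same energy and parity as $u$. Then*

$$\frac{\rho_m^2-x_m^2}{\hbar}=\Omega_\pm(x_m)+O\Big(\hbar\log\frac1\hbar+e^{-\pi(\pi/2-x_m)/\hbar}\Big), \tag{13}$$

*where*

$$\Omega_\pm(x)=\frac\pi4-\arctan(\tanh x\,\cot x)\mp\varepsilon\log\Big(\frac{2}{x^2}\,\frac{\cosh x-\cos x}{\cosh x+\cos x}\Big). \tag{14}$$

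*(iii) Put $y=-i\pi(z-z_c)/(\sqrt2\,\hbar)$. The function $e^{-\bar z_c(z-z_c)/\hbar}u(z)$ is multiplied by $i^n$ under $y\mapsto iy$, for some $n\in\{0,1,2,3\}$. Suitably normalized, it equals $M_n(y)+O(\hbar)$ for bounded $y$, where*

$$M_0,\,M_2=\cosh y\pm\cos y,\qquad M_1,\,M_3=\sinh y\pm\sin y . \tag{15}$$

*The multiplicity of the zero of $u$ at $z_c$ is exactly $n$.*

Every half-diagonal is equivalent by symmetry to one of the two in (ii). Theorem 3 thus accounts for all $N$ zeros on the torus.

## 4. Reduction to the dilator

This section proves Theorem 1. We choose successively $\rho\le\tau/4$ small, $r\le\rho/200$ small compared with $\rho$, and $E_0$ small. We set $K=\lfloor r\rho/2\hbar\rfloor$.

### 4.1 Truncation of the eigenvalue equation

In the second integral of (2), move the contour to $\{(z+v,\eta'+\bar v)\}$, where $\eta'$ is the point of the disc $|\eta'-\bar z|\le\tau$ nearest to $\eta$. This gives

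$$|H_{\rm n}(z,\eta)|\le C(1+|z|+|\eta|)^{C}\exp\frac{(|\eta-\bar z|-\tau)_+^2}{2\hbar}. \tag{16}$$

It also gives $H_{\rm n}=H+\frac\hbar2\partial_z\partial_\eta H+O(\hbar^2)$ for $|z|\le2r$, $|\eta|\le2\rho$.

Let $|z|\le2r$ and $k>K$. Put $t=\sqrt{k\hbar}$ and $s=t+2r$, and note that $t\ge10r$. Bound $h_k$ by Cauchy's estimate on $|\eta|=t$, and use

$$|v|^k\le t^ke^{(t|v|-t^2)/\hbar}.$$

The integral of the modulus of the $k$-th term in (2) is then at most

$$C\hbar^{-1}(1+t)^{C}\exp\frac{s^2+(s-\tau)_+^2-2t^2}{2\hbar}.$$

If $s\le\tau$, the numerator is at most $-t^2/2$. If $s>\tau$, it is at most $8rs-s\tau\le-s\tau/2$. So (2) can be integrated term by term, and the terms with $k>K$ have an exponentially small sum. With $\alpha=2i\sin\theta/\Lambda$, we obtain

$$Tu=O(e^{-c/\hbar})\quad\text{for }|z|\le2r,\qquad T:=\alpha\Big(\sum_{k\le K}h_k\hat\eta^k-E\Big)=\hat\eta^2+R. \tag{17}$$

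### 4.2 A second-order equation

For $F=\sum f_k(z)\hat\eta^k$, put $\|F\|_r=\sum_k\rho^k\sup_{|z|\le r}|f_k|$. By (4),

$$\|R\|_{2r}\le C(\rho^3+r\rho+|E|+\hbar).$$

We choose the constants so that this is at most $\rho^2/100$. By Rouché's theorem, $\eta_\pm$ are then the only roots of $H=E$ in $|\eta|\le\rho$, and they lie in $|\eta|\le\rho/8$.

If $F$ has order at most $K$, then

$$\|FR\|_r\le2\|F\|_r\|R\|_{2r}. \tag{18}$$

Indeed, by Leibniz's rule and Cauchy's estimate, moving $\hat\eta^k$ through a coefficient of $R$ costs at most a factor $\sum_j\binom kj j!\,(\hbar/r\rho)^j\le\sum_j2^{-j}$.

Let $\Pi_I$ keep the terms whose order lies in $I$. By (18), the equation

$$B\hat\eta^2=\hat\eta^2-\Pi_{[2,K]}(BR)$$

has a unique solution $B$ of order at most $K-2$. It is given by a Neumann series, and $\|B\|_r\le2$. We then have $BT=L+\Pi_{(K,2K]}(BR)$, where

$$L=\hat\eta^2+\Pi_{[0,1]}(BR)=:(\hat\eta-m)^2-V .$$

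Apply this identity to $u$ on $|z|\le r$. For $k\le K$, Cauchy's estimate gives $|\hat\eta^kTu|\le\rho^k\sup_{|z|\le2r}|Tu|$, so $BTu$ is exponentially small. For $K<k\le2K$ it gives

$$|\hat\eta^ku|\le(k\hbar/2r)^k\sup_{|z|\le3r}|u|\le C(\rho/2)^ke^{9r^2/2\hbar}.$$

The discarded part thus contributes $O(2^{-K}e^{9r^2/2\hbar})$, which is exponentially small because $r\le\rho/200$. Hence

$$Lu=O(e^{-c/\hbar})\qquad\text{for }|z|\le r. \tag{19}$$

We next expand $m$ and $V$. Let $b$ and $T(z,\eta)$ be the normal symbols of $B$ and $T$. The normal symbol of $BT$ is $\sum_{j\le K}\frac{\hbar^j}{j!}\partial_\eta^jb\,\partial_z^jT$. For $|\eta|\le\rho/2$, its terms with $j\ge2$ are $O(j!K^{-j})$, and their sum is $O(\hbar^2)$. The discarded part has a symbol $O(2^{-K})$ there.

Apply $1-\frac\hbar2\partial_z\partial_\eta$ to the resulting identity, and put $\tilde b=\alpha(b-\frac\hbar2\partial_z\partial_\eta b)$. On a smaller bidisc we get

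$$\ell:=(\eta-m)^2-V=\tilde b\,(H-E)+\frac\hbar2\big(\partial_\eta\tilde b\,\partial_zH-\partial_z\tilde b\,\partial_\eta H\big)+O(\hbar^2). \tag{20}$$

Division by $\ell_0$, with a remainder affine in $\eta$, is unique. It is also a bounded operation, since quotient and remainder are Cauchy integrals around $\eta_\pm$. Since $\ell-\ell_0$ is affine in $\eta$, a first division of (20) gives $\tilde b=b_0+O(\hbar)$.

A second division gives $\ell=\ell_0+\hbar\ell_1+O(\hbar^2)$, where $\ell_1$ is the remainder of $\frac12(\partial_\eta b_0\,\partial_zH-\partial_zb_0\,\partial_\eta H)$. Along $\eta=\eta_\pm$ we have $\partial_zH=-\eta_\pm'\,\partial_\eta H$. Therefore

$$\ell_1(z,\eta_\pm)=\mp\tfrac12(\eta_+-\eta_-)(\log b_\pm)'.$$

Taking the difference and the sum of these two values, we find

$$m=m_0+\frac\hbar4(\log b_+b_-)'+O(\hbar^2),\qquad V=V_0+\hbar\,(2\sigma'V_0+\sigma V_0')+O(\hbar^2). \tag{21}$$

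### 4.3 The conformal map

Let $\{\zeta;z\}$ denote the Schwarzian derivative. If $\psi$ solves (3) at energy $\mathcal E$, then $v=\zeta'^{-1/2}\psi(\zeta)$ solves $\hbar^2v''=V^\sharp v$, where

$$V^\sharp=\zeta'^{\,2}(\zeta^2+2i\mathcal E)-\frac{\hbar^2}{2}\{\zeta;z\}. \tag{22}$$

We construct $\zeta$ and $\mathcal E$ such that $V^\sharp-V=O(e^{-c/\hbar})$ on a fixed disc.

Put $\gamma=\sqrt{\sin\theta}$ and take $r_1\ll r$. Rescale by

$$z=r_1x,\qquad \zeta=\gamma r_1f(x),\qquad 2i\mathcal E=\gamma^2r_1^2\mu,\qquad \hbar_1=\frac{\hbar}{\gamma^2r_1^2}.$$

The equation $V^\sharp=V$ becomes

$$F(f,\mu):=f'^{\,2}(f^2+\mu)=\tilde V+\frac{\hbar_1^2}{2}\{f;x\},\qquad \tilde V(x)=\frac{V(r_1x)}{\gamma^4r_1^2}.$$

Let $\mathcal A$ be the Banach algebra of series $\sum c_nx^n$ with norm $\sum|c_n|$, and let $\mathcal A^1=\{f:f,f'\in\mathcal A\}$. By (4),

$$V_0=\gamma^4z^2+2i\gamma^2E/\Lambda+O(|z|^3+|zE|+|E|^2).$$

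Hence $\|\tilde V-x^2\|_{\mathcal A}\le C\big(r_1+(|E|+\hbar)/r_1^2\big)$. This is as small as we wish if we fix $r_1$ small and then reduce $E_0$.

The polynomial map $F:\mathcal A^1\times\mathbb C\to\mathcal A$ sends $(x,0)$ to $x^2$. Its differential there sends $(x^n,0)$ to $2(n+1)x^{n+1}$ and $(0,1)$ to $1$, so it is an isomorphism. Thus $F$ has a holomorphic, Lipschitz inverse on a small ball around $x^2$. The same holds with the norm $\sum|c_n|2^{-n}$, and we take the ball small enough for both norms.

Applied to $V_0$, this inverse defines $(\zeta_0,\mathcal E_0)$. At $E=0$ the solution is $\zeta_0^2=\int_0^z(\eta_+-\eta_-)\,dz$ with $\mathcal E_0=0$. Differentiating (7) in $E$ at $z=E=0$ gives $\mathcal E_0'(0)=1/\Lambda$.

Integrating the square root of (7) around a circle shows that $2\pi\mathcal E_0$ is, up to sign, the period of $\eta\,dz$ on the vanishing cycle of $\{H=E\}$. For real $E$, the involution $(z,\eta)\mapsto(\bar\eta,\bar z)$ preserves this cycle up to orientation. The period is therefore real or imaginary, and since $\mathcal E_0\sim E/\Lambda$, it is real.

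To include the Schwarzian, let $\pi_J$ truncate power series at degree $J\ge1$. With $l=\log f'$ we have $\{f;x\}=l''-\frac12l'^{\,2}$ and $\pi_J(l'^{\,2})=\pi_J\big((\pi_Jl')^2\big)$. So $f\mapsto\pi_J\{f;x\}$ is Lipschitz from a neighbourhood of $x$ in $\mathcal A^1$ to $\mathcal A$, with constant $CJ^2$. It vanishes at $f=x$.

Take $J=\lfloor\kappa/\hbar_1\rfloor$ with $\kappa$ small. The map

$$Y\longmapsto\tilde V+\frac{\hbar_1^2}{2}\,\pi_J\{f;x\},\qquad (f,\mu)=F^{-1}(Y),$$

is then a contraction of the ball into itself. Its fixed point defines $\zeta$ and $\mathcal E$. The map $\zeta$ is univalent, since $f'$ is close to $1$.

The Schwarzian of $f$ is bounded on $|x|\le3/4$. Its neglected tail is therefore $O((2/3)^J)$ on $|x|\le1/2$, which proves $V^\sharp-V=O(e^{-c/\hbar})$ there.

Finally, $F(f,\mu)=\tilde V+O(\hbar^2)$ in the second norm. By (21), the pair $\big(\zeta_0(z+\hbar\sigma(z)),\mathcal E_0\big)$ satisfies the same relation. The Lipschitz bound on $F^{-1}$ now gives the expansions of $\zeta$ and $\mathcal E$ in (10).

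### 4.4 Removal of the remainder

Let $c_1$ be an exponential rate valid both in (19) and for $V^\sharp-V$. We work on $|z|\le3r_0$, with $r_0\ll r_1$. On this disc, $u$, the factors $\exp(\pm\hbar^{-1}\int_0^zm)$, and the transfer matrices of $\hbar^2v''=V^\sharp v$ are all bounded by $e^{Cr_0/\hbar}$, with $C$ independent of $r_0$. We choose $r_0$ and $c_0$ small compared with $c_1$.

Put $v=u\exp(-\hbar^{-1}\int_0^zm)$. Let $v_0=\zeta'^{-1/2}\psi(\zeta)$ be the exact solution with the same Cauchy data as $v$ at $0$. Variation of constants gives

$$v-v_0=O\big(e^{(Cr_0-c_1)/\hbar}\big).$$

The lower bound on $u$ then forces the Cauchy data of $v_0$ to have size at least $e^{-(c_0+Cr_0)/\hbar}$. Hence there is a second solution $v_1$ with $\hbar(v_0v_1'-v_0'v_1)=1$, such that $v_1$ and $\hbar v_1'$ are $O(e^{(c_0+Cr_0)/\hbar})$. This Wronskian identity gives

$$v=(1+A_1)\,v_0+A_2\,\hbar v_0',\qquad A_1=(v-v_0)\,\hbar v_1',\qquad A_2=-(v-v_0)\,v_1 .$$

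Both $A_1$ and $A_2$ are holomorphic and exponentially small.

For $|z|\le2r_0$ and $|t|\le1$, the differential equation gives

$$v_0(z+\hbar t)=C_1(z,t)\,v_0(z)+C_2(z,t)\,\hbar v_0'(z).$$

The coefficients are holomorphic, with $C_1=1+O(t^2)$ and $C_2=t+O(t^3)$ uniformly. So the equation $C_2/C_1=A_2/(1+A_1)$ has a holomorphic solution $t(z)=O(e^{-c/\hbar})$, and

$$v(z)=\frac{1+A_1}{C_1(z,t(z))}\;v_0\big(z+\hbar t(z)\big).$$

Replacing $\zeta(z)$ by $\zeta(z+\hbar t(z))$ proves (9). The expansion of $G$ follows from (21). Since $\mathrm{Im}\,\mathcal E=O(\hbar^2)$, the function $\psi$ belongs to the family (3).

If $H$ is even, uniqueness in Sections 4.2 and 4.3 shows that $V$ is even and that $m$ and the map constructed in Section 4.3 are odd. Then $v_0$ and $\psi$ have the parity of $u$. This completes the proof of Theorem 1. ∎

## 5. The Husimi density of the Harper eigenstates

This section proves Theorem 2.

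The state is an eigenfunction of the translation $p\mapsto p+2\pi$. In the $q$ representation it is therefore a comb $\sum_n\psi_n\delta(x-\xi_n)$, with $\xi_n=\xi_0+n\hbar$. The translation by $(\pi,\pi)$ shows that $|\psi_n|$ has period $N$. Up to a constant, (1) reads

$$u(z)=e^{z^2/2\hbar}\sum_n\psi_n\,e^{-(w-\xi_n)^2/2\hbar}.$$

The eigenvalue equation is the restriction to the points $\xi_n$ of

$$\sin(x+\tfrac\hbar2)\,f(x+\hbar)-\sin(x-\tfrac\hbar2)\,f(x-\hbar)=2i\hbar\varepsilon\,f(x). \tag{23}$$

### 5.1 Exact solutions in a strip

**Lemma 1.** *For each $a>0$, equation (23) has a holomorphic solution $f_\varepsilon$ in the strip $a/2<\mathrm{Re}\,x<\pi-a/2$, with $f_\varepsilon=a_\varepsilon\,(1+O(\hbar))$ on bounded subsets.*

*Proof.* Let $S_\pm$ be the shifts by $\pm\hbar/2$. Put

$$f=(\sin x)^{-1/2}g,\qquad e^{\chi}=\frac{S_+g}{S_-g},\qquad \beta=\Big(1-\frac{\sin^2(\hbar/2)}{\sin^2x}\Big)^{-1/2}.$$

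Equation (23) becomes

$$(S_++S_-)\chi=\frac{2i\hbar\varepsilon}{\sin x}-S_+(\beta e^{\chi}-1-\chi)+S_-(\beta e^{-\chi}-1+\chi). \tag{24}$$

Consider the Banach algebra of functions $\varphi(x)=\int_{\mathbb R}e^{k(x-\pi/2)}\hat\varphi(k)\,dk$, with norm $\int e^{(\pi-a)|k|/2}|\hat\varphi(k)|\,dk$. It contains $1/\sin x$, whose transform is $1/(2\cosh\frac{\pi k}{2})$. In this algebra $\beta-1=O(\hbar^2)$.

The operators $(S_++S_-)^{-1}$ and $(S_++S_-)^{-1}S_\pm$ multiply $\hat\varphi$ by $1/(2\cosh\frac{k\hbar}{2})$ and $e^{\pm k\hbar/2}/(2\cosh\frac{k\hbar}{2})$. Their norms are at most $1$. So (24) is solved by contraction in a ball of radius $C\hbar$, and $\chi=i\hbar\varepsilon/\sin x+O(\hbar^2)$ in norm.

Now set

$$\log g(x)=\int\frac{e^{k(x-\pi/2)}-1}{2\sinh(k\hbar/2)}\,\hat\chi(k)\,dk .$$

Then $S_+g/S_-g=e^\chi$. Since $|2\sinh(k\hbar/2)|\ge\hbar|k|$, we obtain $\log g=i\varepsilon\int_{\pi/2}^xdx/\sin x+O(\hbar)$ on bounded sets. The last integral is $\log\tan(x/2)$. ∎

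A second solution is $e^{i\pi x/\hbar}f_{-\varepsilon}$. On the lattice it alternates in sign, so it is independent of the first. Choose endpoints $\xi_-\in(a-\hbar,a]$ and $\xi_+\in[\pi-a,\pi-a+\hbar)$ midway between lattice points. Between them,

$$\psi_n=\sqrt{\hbar/2\pi}\,\big[A\,f_\varepsilon(\xi_n)+B\,e^{i\pi\xi_n/\hbar}f_{-\varepsilon}(\xi_n)\big]. \tag{25}$$

Solve (23) from $\pi/2$ towards either end of $[0,\pi]$. At $j$ sites from the end, one step multiplies the larger of two consecutive values by at most $1+C/(j+1)$. Hence all the $\psi_n$ are bounded by $\hbar^{-C}\max(|A|,|B|)$. We normalize $\max(|A|,|B|)=1$, so that $|u|_*\le\hbar^{-C}$ everywhere.

### 5.2 The contribution of two opposite sides

**Lemma 2.** *Fix $\delta>0$ and $0<a\le\delta/4$, and let $p_*\in[0,\pi]$. On the set*

$$\delta\le q\le\pi-\delta,\qquad |p-p_*|\le\tfrac14\min(\delta,\,p_*,\,\pi-p_*),$$

*there is a decomposition $u=U_0+U_2+W_1+W_3$ into entire functions. After changing the phase of $B$, these satisfy, uniformly in $p_*$,*

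$$U_0=(A+O(\hbar))\,u_0,\qquad U_2=(B+O(\hbar))\,u_2,\qquad |W_j|_*\le\hbar^{-C}e^{-(d_j-a)^2/2\hbar}. \tag{26}$$

*Proof.* For complex $x=s+it$,

$$\big|e^{z^2/2\hbar}e^{-(w-x)^2/2\hbar}\big|_*=\exp\frac{-(q-s)^2+2pt+t^2}{2\hbar}. \tag{27}$$

The terms of the comb with $\xi_n<\xi_-$ or $\xi_n>\xi_+$ thus obey the bound required of the $W_j$ attached to the left or right side. We put them there.

For the term $A$ of (25), let $g(x)=f_\varepsilon(x)e^{-(w-x)^2/2\hbar}$. The residue theorem gives

$$\hbar\sum_{\xi_-<\xi_n<\xi_+}g(\xi_n)=\int_{\xi_-}^{\xi_+}g\,dx+\sum_\pm\int_{\Gamma_\pm}\frac{g(x)\,dx}{e^{\mp2\pi i(x-\xi_0)/\hbar}-1}. \tag{28}$$

Here $\Gamma_\pm$ runs from $\xi_-$ to $\xi_+$ along three sides of a rectangle of height $\pi$, in the upper or lower half-plane.

On $\Gamma_\pm$ the kernel is $O(e^{-2\pi|t|/\hbar})$. For $|p|\le\pi$ and $|t|\le\pi$ we have $2pt+t^2-4\pi|t|\le-\pi|t|$. By (27), the vertical sides can be absorbed in the $W_j$. So can the horizontal sides, whose contribution to $|u|_*$ is at most $\hbar^{-C}e^{-\pi^2/2\hbar}$.

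Move the remaining integral to the line $t=-p_*$. On the two new vertical sides, $2pt+t^2\le0$ because $2p\ge p_*$. They too are absorbed in the $W_j$.

The integral along $t=-p_*$ defines $U_0$. To evaluate it, move it to $t=-p$. The relative error is exponentially small, since $|p-p_*|\le\delta/4$ while $q$ is at least $3\delta/4$ from both endpoints. Laplace's method then gives $\sqrt{2\pi\hbar}\,(a_\varepsilon(w)+O(\hbar))$.

The factor $e^{i\pi x/\hbar}$ in the term $B$ is a translation by $\pi$ in $p$. The same argument therefore applies with $p-\pi$ in place of $p$, the contour being moved upwards. Its leading term has $|\cdot|_*$ equal to $e^{-(\pi-p)^2/2\hbar}|a_{-\varepsilon}(w+i\pi)|$. This is $|u_2|_*$, because $a_\varepsilon(\pi-x)=a_{-\varepsilon}(x)$. Holomorphic functions with the same modulus differ by a constant phase. ∎

### 5.3 The four sides together

Lemma 2 loses the vertical sides in its remainders. Its image under $\mathcal R$ loses the horizontal ones. The next lemma allows us to combine the two decompositions.

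**Lemma 3.** *Let $\phi_0,\dots,\phi_3$ be holomorphic near a compact set $\mathcal K$, with pairwise distinct derivatives on $\mathcal K$. For each sufficiently small $r>0$ there is $c>0$ with the following property. Let $z_*\in\mathcal K$, and let $v_0,\dots,v_3$ be holomorphic on $|z-z_*|\le r$, with*

$$\sum_kv_k=0,\qquad |v_k|\le e^{(\mathrm{Re}\,\phi_k+c)/\hbar}.$$

*Then $|v_j(z_*)|\le C\exp\big[(\max_k\mathrm{Re}\,\phi_k(z_*)-c)/\hbar\big]$ for every $j$.*

*Proof.* Put $\eta_k=\phi_k'(z_*)$. Let $l$ be the cubic polynomial with $l(\eta_k)=\delta_{jk}$. Choose $s>0$, uniformly in $z_*$, so that $|l-\delta_{jk}|\le1/20$ on $|\eta-\eta_k|\le s$. The polynomial

$$X=\sum_{i=m}^{2m}\binom{2m}{i}\,l^i(1-l)^{2m-i}$$

has degree at most $6m$, and satisfies $|X-\delta_{jk}|\le2^{-m}$ on these discs. Take $m=\lfloor sr/12\hbar\rfloor$.

Write $v_k=e^{(\phi_k(z_*)+\eta_k(z-z_*))/\hbar}\beta_k$, so that $|\beta_k|\le e^{(c+Cr^2)/\hbar}$. Cauchy's estimates in $\eta$ and in $z$ give

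$$\big|\big(X(\eta_k+\hat\eta)-\delta_{jk}\big)\beta_k(z_*)\big|\le2^{-m}\sum_{i\le6m}\Big(\frac{i\hbar}{sr}\Big)^i\sup|\beta_k|\le2^{1-m}e^{(c+Cr^2)/\hbar}.$$

Apply $X(\hat\eta)$ to $\sum_kv_k=0$ and evaluate at $z_*$. The claim follows with $c=sr/100$, once $r$ is small. ∎

The functions $(|z|^2-d_j^2)/2$ are harmonic; for $j=0$ this function is $\mathrm{Re}\,z^2/2$. Write them as $\mathrm{Re}\,\phi_j$. Their gradients are pairwise distinct in the interior of $S$, since the gradients of the $d_j^2$ point in four different directions.

Let the removed discs have radius $8\delta$ in the $(q,p)$ plane, and put $\mathcal K=[2\delta,\pi-2\delta]^2$. Fix $r\ll\delta$ and $c$ as in Lemma 3, and then choose $a\le\delta/4$ with $\pi a<c/2$.

Near a point of $\mathcal K$, Lemma 2 and its image under $\mathcal R$ give

$$u=U_0+U_2+W_1+W_3=U_1+U_3+W_0+W_2,$$

with $U_1=(A+O(\hbar))u_1$ and $U_3=(B+O(\hbar))u_3$. The functions

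$$U_0-W_0,\qquad W_1-U_1,\qquad U_2-W_2,\qquad W_3-U_3$$

have sum zero. They satisfy the hypothesis of Lemma 3, because $(d_j-a)^2\ge d_j^2-2\pi a$. Hence $|W_j-U_j|_*\le Ce^{-c/\hbar}e^{-d^2/2\hbar}$, and

$$\big|u-A(u_0+u_1)-B(u_2+u_3)\big|_*\le C\hbar\,e^{-d^2/2\hbar}.$$

A point outside $\mathcal K$ and outside the discs is within $2\delta$ of one side, and more than $7\delta$ from the other three. There the same estimate follows directly from Lemma 2 with $p_*=p$, or from its rotated form.

Finally, $\mathcal Ru=u$, evaluated at the midpoint of side 2, gives $B=A+O(\hbar)$. Dividing by $A$ proves Theorem 2. ∎

## 6. Asymptotic study of the zeros

### 6.1 General saddles

By (9), the zeros of $u$ in $|z|\le r_0$ are simple, and are exactly the preimages under $\zeta$ of the zeros of $\psi_\lambda^{\mathcal E}$.

Suppose that $E=O(\hbar)$, and that $\lambda$ stays away from the four special values $0$, $\infty$, $\pm ie^{\pm\pi\mathcal E/\hbar}$ of [2]. The dilator zeros then follow the four rays $\mathrm{Re}\,\zeta^2=0$. Those of $u$ therefore accumulate on the curve

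$$\mathrm{Re}\int_0^z(\eta_+-\eta_-)\,dz=0,\qquad\text{computed at }E=0 .$$

This curve consists of two analytic arcs, tangent to the bisectors of the separatrices. They cross at a right angle whatever the value of $\theta$. On the scale $\sqrt\hbar$, the angle $\theta$ only enlarges the dilator pattern by the factor $(\sin\theta)^{-1/2}$.

### 6.2 Even and odd dilator eigenfunctions

We need some facts about the model, essentially contained in [2]. In the variable $Y=z/\sqrt\hbar$, let $\Psi$ be an even or odd solution of $\Psi''=(Y^2+2i\varepsilon)\Psi$.

Let $\varepsilon$ be real, and let $Y_0\ne0$ be a zero of $\Psi$. Put $f(t)=\Psi(tY_0)$. An integration by parts, as in Hille's method [17], gives

$$\int_0^1|f'|^2+Y_0^4\int_0^1t^2|f|^2+2i\varepsilon Y_0^2\int_0^1|f|^2=0 .$$

This is a real quadratic equation for $iY_0^2$, with positive discriminant. All the zeros therefore lie on the diagonals.

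In the quadrant $-\pi/2\le\arg Y\le0$, the function $\Psi$ is a combination of two solutions

$$Y^{-1/2\pm i\varepsilon}e^{\pm Y^2/2}\big(1+O(Y^{-2})\big).$$

These expansions are locally uniform in $\varepsilon\in\mathbb C$ [18, §12.9]. For real $\varepsilon$ both coefficients are nonzero, since $\Psi$ is real on the diagonal up to a constant factor. The large zeros $Y_m$ in this quadrant are thus the solutions of

$$Y^2+i\varepsilon\log Y^2+\kappa(\varepsilon)+O(Y^{-2})\in2\pi i\,\mathbb Z . \tag{29}$$

Both $\kappa$ and the remainder are holomorphic in $\varepsilon$ near $[-\varepsilon_0,\varepsilon_0]$. Differentiate (29) in $\varepsilon$, and use the simplicity of the finitely many small zeros. For $\varepsilon'$ near $\varepsilon$ this gives

$$Y_m^2(\varepsilon')=Y_m^2(\varepsilon)+O\big(|\varepsilon'-\varepsilon|\log(m+1)\big). \tag{30}$$

### 6.3 Harper zeros near a saddle

We now prove Theorem 3. By symmetry, it suffices to treat the quarter square $0\le q,p\le\pi/2$.

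We know that $|u|_*\le\hbar^{-C}$ everywhere. By (12), $|u|_*\asymp1$ at points of the separatrix in $|z|\le r_0$. After division by a power of $\hbar$, the function $u$ thus satisfies the hypotheses of Theorem 1, with $\lambda=\pm1$ and $\mathcal E/\hbar=\varepsilon+O(\hbar)$.

At $E=0$ the two branches are $\eta_\pm=\pm z$, so that $\zeta_0(z)=z$ *exactly*. On these branches,

$$\partial_\eta H(z,\eta_+)=-\frac{i\sin w}{\sqrt2},\qquad \partial_\eta H(z,\eta_-)=\frac{i\sinh w}{\sqrt2}.$$

Hence $2z\sigma=\frac12\log(\sinh w/\sin w)$. Differentiating the square root of (7) at $E=0$, with $\partial_E\eta_\pm=1/\partial_\eta H$, gives

$$(z\,\partial_E\zeta_0)'+\frac iz=\frac{i}{\sqrt2}\Big(\frac1{\sin w}+\frac1{\sinh w}\Big).$$

Integrating from $0$ and using (10), we obtain $\zeta^2=z^2+\hbar\Delta+O(\hbar^2)$, where

$$\Delta=\frac12\log\frac{\sinh w}{\sin w}+i\varepsilon\log\frac{4\tan(w/2)\tanh(w/2)}{w^2}. \tag{31}$$

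The function $\Delta$ is even and holomorphic for $|w|<\pi$. On the diagonal $w=x(1-i)$ we have

$$z^2=-ix^2,\qquad \sinh w=-i\,\overline{\sin w},\qquad \tanh\frac w2=-i\,\overline{\tan\frac w2}.$$

These identities give $\Delta=-i\,\Omega_+(x)$ there.

By (9) and (30), the nonzero zeros of $u$ in the quadrant, with $|z|\le r_0$, correspond one by one to the $Y_m$. They satisfy

$$z^2/\hbar+\Delta=Y_m^2(\varepsilon)+O\big(\hbar\log(1/\hbar)\big). \tag{32}$$

Without the error term, the solutions of (32) lie on the diagonal and are a distance $\asymp1$ apart in the variable $z^2/\hbar$. A zero and its mirror image thus correspond to the same $m$, and must coincide. This proves (i) and (ii) near the saddle.

### 6.4 Harper zeros along the diagonals

Let $u_{\rm left}$ be the function $u_j$ attached to the side $q=0$. Comparing moduli shows that

$$u_{\rm left}=\mathrm{const}\cdot e^{-z^2/2\hbar}(\sinh w)^{-1/2}\Big(\tanh\frac w2\Big)^{-i\varepsilon}.$$

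Therefore $u_0/u_{\rm left}=-e^{\Xi+\kappa_1}$, where $\kappa_1$ is a constant with bounded real part and

$$\Xi=z^2/\hbar+\Delta+i\varepsilon\log(z^2/\hbar).$$

The same function $\Delta$ appears here, now on the whole quarter square.

Consider the region $|z|\ge r_0/2$, $|z-z_c|\ge R_0\hbar$, with $R_0$ large. There the two other terms of (12) are smaller than $\max(|u_0|,|u_{\rm left}|)$ by a factor $O(e^{-c|z-z_c|/\hbar})$. A zero of $u$ must thus have $\mathrm{Re}\,\Xi=O(1)$, which means $q-p=O(\hbar)$.

In this strip, with $x=|z|$, the factor is $O(e^{-\pi(\pi/2-x)/\hbar})$, and $\Xi$ is a local coordinate. Rouché's theorem gives exactly one zero near each solution of $\Xi+\kappa_1\in2\pi i\mathbb Z$, and no other. Its displacement in the variable $\Xi$ is

$$O\big(\hbar+e^{-\pi(\pi/2-x)/\hbar}\big).$$

It remains to find $\kappa_1$. Take a zero with $r_0/2<|z|<r_0$, where both descriptions apply. At that zero, (29) and (32) give $\Xi+\kappa(\varepsilon)=O(\hbar\log(1/\hbar))$ modulo $2\pi i$. Hence

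$$\kappa_1=\kappa(\varepsilon)+O\big(\hbar\log(1/\hbar)\big)\pmod{2\pi i}.$$

By (29), equation (32) therefore persists along the diagonal, with the same numbering and with the additional error $O(e^{-\pi(\pi/2-x)/\hbar})$. The mirror argument again puts each zero on the diagonal. Since $\hbar Y_m^2=-i\rho_m^2$, this is (13).

### 6.5 Harper zeros near an extremum

Multiply all functions by $e^{-\bar z_c(z-z_c)/\hbar}$. The quarter turn $\mathcal R$ then becomes the substitution $y\mapsto iy$, multiplied by $i^{-n}$. For bounded $y$, the function $u_0$ becomes a constant times $e^y(1+O(\hbar))$. By (12), $u$ becomes a constant times

$$\sum_{j=0}^3i^{-nj}e^{i^jy}+O(\hbar)=2M_n(y)+O(\hbar).$$

Write $y=s+it$. Then

$$|\sinh y|^2-|\sin y|^2=g_-(s)-g_-(t),\qquad |\cosh y|^2-|\cos y|^2=g_+(s)-g_+(t),$$

where $g_\pm=\sinh^2\pm\sin^2$. Both $g_\pm$ are even, and strictly increasing on $[0,\infty)$. So all the zeros of $M_n$ satisfy $|s|=|t|$.

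A multiple zero would satisfy both $\sinh^2y=\sin^2y$ and $\cosh^2y=\cos^2y$. This forces $\sinh y=\sin y=0$, hence $y=0$. At the origin $M_n$ vanishes to order $n$.

Hurwitz's theorem and the mirror symmetry now prove (i) near the extremum. The quarter-turn symmetry forces a zero of multiplicity at least $n$ at $z_c$, and Hurwitz's theorem allows no more. This proves (iii).

Only boundedly many zeros lie within $R_0\hbar$ of $z_c$. For these, (13) asserts only an error $O(1)$, which follows from Section 6.4. This completes the proof of Theorem 3. ∎

## 7. Conclusion

The dilator describes the zeros near every analytic saddle, on a disc which contains a number of order $1/\hbar$ of them. The Hamiltonian enters only through the conformal map $\zeta$ and the energy $\mathcal E$. The parameter $\lambda$ is fixed by global conditions, or by parity.

The agreement found in [2] for the Harper model has two causes. First, its separatrices are straight and orthogonal, so that $\zeta_0$ is the identity at $E=0$. Second, the influence of the two distant sides of the square falls by a factor of about $e^{2\pi}$ from one zero to the next as one leaves the extremum.

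The agreement is nevertheless not exact as $N\to\infty$. Consecutive values of $\rho_m^2/\hbar$ differ by about $2\pi$, so (13) is a displacement by the fraction $\Omega_\pm/2\pi$ of a spacing. This fraction vanishes at the saddle, and towards the extremum it tends to

$$\frac18\pm\frac{\varepsilon}{2\pi}\log\frac{\pi^2}{8}\approx0.125\pm0.033\,\varepsilon .$$

The double zero at the minimum in the last figure of [2] corresponds to $n=2$ in (15).

Our results leave two questions open. We have not determined the largest disc on which (9) holds for a general Hamiltonian. We have also not treated the global Harper constellation for $|E|\gg\hbar$, or for states without the symmetries of Section 3.2.
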